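# A short proof of the Poisson limit of bumping routes in the Robinson–Schensted correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marciniak, Maślanka and Śniady proved that the rows in which a bumping route in a Plancherel-distributed infinite tableau reaches the leftmost columns form, in projective coordinates, an asymptotically Poisson point process. We give a short proof. Weighting a route by $c^x$, where $x$ is its current column, has asymptotically the same effect on its future as multiplying the inserted number by $c$. This turns the limit law at a single time into the joint limit law.

## 1. Introduction

### 1.1. Notations

Rows and columns are numbered by $\mathbb N_0=\{0,1,\dots\}$, with row $0$ at the bottom. The box $(x,y)$ lies in column $x$ and row $y$. For a Young diagram $\lambda$ we write $\lambda_r$ for the length of row $r$, and $f^\lambda$ for the number of standard tableaux of shape $\lambda$. The part of a tableau $\mathcal T$ formed by the entries not exceeding $n$ is $\mathcal T_{\le n}$.

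Let $0<\zeta_0<\zeta_1<\cdots$ be the Poisson point process on $\mathbb R_+$ of intensity $1$, and let $N(z)=\#\{k:\zeta_k\le z\}$. We put $\pi_z(k)=e^{-z}z^k/k!$.

### 1.2. The Robinson–Schensted correspondence

To insert a number into a row of a tableau, we put it in place of the smallest larger entry and insert that entry into the next row. If there is no larger entry, the number occupies a new box at the end of the row. Inserting $w_1,\dots,w_n$ successively into the bottom row of an initially empty tableau produces the *insertion tableau* $P(w)$. The *recording tableau* $Q(w)$ numbers the boxes in their order of creation. The map $w\mapsto(P(w),Q(w))$ is a bijection from $\mathfrak S_n$ to the pairs of standard tableaux of a common shape with $n$ boxes.

**Fact 1.1.** *For $w\in\mathfrak S_n$, replacing each $w_i$ by $n+1-w_i$ transposes $Q(w)$.*

This follows by applying Greene's theorem [Gre74] to each prefix of $w$, since the replacement interchanges increasing and decreasing subsequences.

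### 1.3. The Plancherel measure

Throughout, $\mathcal T$ is the *Plancherel-distributed infinite standard Young tableau*, that is, the recording tableau of an infinite sequence of independent uniform variables on $[0,1]$. For each standard tableau $S$ of shape $\lambda$ with $n$ boxes, the above bijection gives
$$\mathbb P(\mathcal T_{\le n}=S)=\frac{f^\lambda}{n!}. \tag{1}$$
Let $\lambda^{(n)}$ be the shape of $\mathcal T_{\le n}$. Let $\mu^{(n)}$ be its transpose, so that $\mu^{(n)}_k$ is the length of column $k$. The $\sigma$-field
$$\mathcal F_t=\sigma\big(\lambda^{(t)},\lambda^{(t+1)},\dots\big)$$
records the positions of the entries greater than $t$. Formula (1) has three immediate consequences.

- **(P1)** The law of $\mathcal T$ is invariant under transposition.
- **(P2)** For uniform $w\in\mathfrak S_n$, both $P(w)$ and $Q(w)$ are distributed as $\mathcal T_{\le n}$.
- **(P3)** Given $\mathcal F_t$, the tableau $\mathcal T_{\le t}$ is uniform among the standard tableaux of shape $\lambda^{(t)}$.

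The only asymptotic result about tableaux which we quote is the following standard consequence of the limit shape theorem of Logan–Shepp [LS77] and Vershik–Kerov [VK77]; see also [Rom15, Chapter 1].

**Fact 1.2.** *For fixed $r\in\mathbb N_0$ and $\varepsilon>0$,*
$$\lim_{n\to\infty}\mathbb P\big(\lambda_r^{(n)}\ge(2-\varepsilon)\sqrt n\big)=1.$$

Indeed, the limit shape of $\lambda^{(n)}/\sqrt n$ has positive height above every point of $[0,2)$. In particular, all rows of $\mathcal T$ are almost surely infinite.

### 1.4. Bumping routes and the main result

Fix $m\in\mathbb N_0$ and insert $a_{-1}=m+\frac12$ into $\mathcal T$. The number bumped from row $y$ is
$$a_y=\text{the smallest entry of row $y$ which exceeds }a_{y-1}. \tag{2}$$
The boxes of $a_0<a_1<\cdots$ form the *bumping route*. Let $X_m(y)$ be the column of $a_y$. The entry directly above $a_y$ exceeds $a_y$, so $X_m$ is weakly decreasing. Define
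$$Y_k^{[m]}=\min\{y\in\mathbb N_0: X_m(y)\le k\}.$$
We use the conventions $\min\emptyset=\infty$, $2m/\infty=0$ and $2m/0=\infty$.

**Theorem 1.3** (The main result, [MMS21, Theorem 1.2])**.** *As $m\to\infty$, the points $2m/Y_0^{[m]}\le 2m/Y_1^{[m]}\le\cdots$ converge in distribution to the Poisson point process on $\mathbb R_+$ of intensity $1$. Explicitly, for every $l\in\mathbb N_0$,*
$$\left(\frac{2m}{Y_0^{[m]}},\dots,\frac{2m}{Y_l^{[m]}}\right)\xrightarrow{\ d\ }(\zeta_0,\dots,\zeta_l).$$

We prove it in Section 5.

**Remark 1.4.** Convergence in distribution for the vague topology follows. Indeed, the points with index at least $l$ meet a given interval $[0,K]$ with limiting probability $\mathbb P(\zeta_l\le K)$, which tends to $0$ as $l\to\infty$. Also, the identity
$$X_m(\lfloor 2m/z\rfloor)=\#\big\{k:2m/Y_k^{[m]}<z\big\}$$
shows that the finite-dimensional distributions of $z\mapsto X_m(\lfloor 2m/z\rfloor)$ converge to those of $N$. This is the formulation in [MMS21, Theorem 1.5].

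### 1.5. Earlier work

Romik and Śniady [RS16] found the limit shape of the route in the region where both coordinates are of order $\sqrt m$. The arrival of an entry in the first column was studied by Vershik [Ver20] and by Azangulov and Ovechkin [AO20].

The only proof of Theorem 1.3 known to us is the original one of Marciniak, Maślanka and Śniady [MMS21]. It identifies the route with the trajectory of an infinite letter and constructs a Markov chain on augmented Young diagrams. The law of this chain at one time is derived from the multi-row Poisson theorem of a companion paper [MMS20]. Its averaged transition kernel is then found by approximating point masses by signed combinations of Poisson laws. Finally, the kernels are composed in total variation, with the whole diagram tracked at every step.

We retain three ideas from [MMS21]: the lazy parametrization, the use of transposition, and the observation that the rule by which a route evolves does not involve $m$. From [MMS20] we take the idea of exploiting near-equality in a bound of Vershik and Kerov [VK85]. No result of [MMS20] or [MMS21] is assumed.

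### 1.6. Overview of the paper. Sketch of the proof

In Section 2 we define $x_m(t)$, the column of the first entry greater than $t$ on the route. Suppose that $m/\sqrt t\to z$. In Section 3 we show that $x_m(t)$ is asymptotically $\pi_z$-distributed and independent of $\mathcal F_t$. This takes one second moment bound and one coupling, which together replace the companion paper.

The main new step is in Section 4. The elementary identity
$$c^k\,\pi_z(k)=e^{(c-1)z}\,\pi_{cz}(k) \tag{3}$$
lets us delete a factor $c^{x_m(t)}$ from an expectation involving later times, at the price of replacing $m$ by $\lfloor cm\rfloor$. Deleting the factors one at a time evaluates the joint generating function. No transition kernel has to be found, and no signed measures appear.

In Section 5 two deterministic inequalities convert times into rows.

## 2. Bumping routes in the lazy parametrization

### 2.1. The position at time $t$

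For integers $t\ge m$ let
$$y_m(t)=\min\{y\in\mathbb N_0:a_y>t\},\qquad x_m(t)=X_m\big(y_m(t)\big).$$
Since $y_m(t)$ weakly increases with $t$, the column $x_m(t)$ weakly decreases.

**Lemma 2.1.** *Let $t\ge m$.*

*(a) The insertion of $m+\frac12$ into $\mathcal T_{\le t}$ creates the box $(x_m(t),y_m(t))$.*

*(b) For $k\ge1$ we have $y_m(t)\ge k$ if and only if there are entries $m<b_0<\dots<b_{k-1}\le t$ with $b_r$ in row $r$ for each $r$.*

*(c) For $u\ge t$ there are $\mathcal F_t$-measurable variables $\Phi_{t,u}(k)$, $k\in\mathbb N_0$, which do not depend on $m$ and satisfy $x_m(u)=\Phi_{t,u}(x_m(t))$.*

*Proof.* (a) The insertions into $\mathcal T$ and into $\mathcal T_{\le t}$ agree below row $y=y_m(t)$. In that row, the entries to the left of $a_y$ are smaller than $a_{y-1}<t+1$, while $a_y>t$. So the insertion into $\mathcal T_{\le t}$ ends by creating the box of $a_y$.

(b) The inequality $y_m(t)\ge k$ means $a_{k-1}\le t$. If it holds, take $b_r=a_r$. Conversely, (2) gives $a_r\le b_r$ by induction on $r$.

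(c) Start at the lowest box of column $k$ whose entry exceeds $t$. Follow rule (2) until the current entry exceeds $u$, and let $\Phi_{t,u}(k)$ be the column reached. This procedure uses only the entries greater than $t$. By (a), for $k=x_m(t)$ it starts at $(x_m(t),y_m(t))$, and so it follows the route. ∎

### 2.2. Varying the inserted number

Part (a) of the next lemma is a form of [MMS21, Lemma 3.8].

**Lemma 2.2.** *(a) For $0\le m\le t$, the pairs $(\lambda^{(t)},x_m(t))$ and $(\mu^{(t)},y_{t-m}(t))$ have the same law.*

*(b) Fix $r\in\mathbb N_0$, and let $s(n)$ be the probability that the entry $n$ of $\mathcal T$ lies in one of the rows $0,\dots,r$. Then $n\,s(n)$ is weakly increasing in $n$.*

*Proof.* Let $w\in\mathfrak S_{t+1}$ be uniform, and condition on $w_{t+1}=m+1$. The first $t$ letters are then in uniformly random relative order, and the last letter exceeds exactly $m$ of them. By (P2) and Lemma 2.1(a), the pair
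$$\big(\text{shape of }Q(w)_{\le t},\ \text{position of $t+1$ in }Q(w)\big)$$
is conditionally distributed as $\big(\lambda^{(t)},(x_m(t),y_m(t))\big)$.

The replacement in Fact 1.1 transposes $Q(w)$ and changes the condition to $w_{t+1}=(t-m)+1$. This proves (a).

Averaging over $m$ instead, and using (P2) and (P1), we obtain
$$(t+1)\,s(t+1)=\sum_{m=0}^t\mathbb P\big(x_m(t)\le r\big).$$
Each summand weakly increases with $t$, and so does the number of summands. This proves (b). ∎

## 3. The law of the route at a given time

### 3.1. Removing a box from a bottom row

Let $\lambda-e_r$ denote $\lambda$ with row $r$ shortened by one box. We set $f^{\lambda-e_r}=0$ if the result is not a Young diagram. By (P3),
$$q_r^{(n)}:=\mathbb P\big(n\text{ lies in row }r\mid\mathcal F_n\big)=\frac{f^{\lambda^{(n)}-e_r}}{f^{\lambda^{(n)}}}.$$
The next lemma says that this conditional probability is nearly deterministic. The bound (4) in its proof goes back to Vershik and Kerov [VK85]. The asymptotics of the mean, which we derive along the way, are due to Okounkov [Oko00, Proposition 2].

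**Lemma 3.1.** *For each fixed $r\in\mathbb N_0$, as $n\to\infty$,*
$$\lambda^{(n)}_r/\sqrt n\to2\quad\text{in }L^1,\qquad\qquad \sqrt n\,q_r^{(n)}\to1\quad\text{in }L^2.$$

*Proof.* We have $\mathbb P(\lambda^{(n)}=\lambda)=(f^\lambda)^2/n!$, and the map $\lambda\mapsto\lambda-e_r$ is injective. Hence
$$\mathbb E\big[(q_r^{(n)})^2\big]=\frac1{n!}\sum_{|\lambda|=n}\big(f^{\lambda-e_r}\big)^2\le\frac{(n-1)!}{n!}=\frac1n. \tag{4}$$
Thus $p_r(n):=\mathbb E q_r^{(n)}\le n^{-1/2}$, and $\mathbb E\lambda_r^{(n)}=\sum_{j=1}^n p_r(j)\le2\sqrt n$. For $W=\lambda_r^{(n)}/\sqrt n$, Fact 1.2 now gives
$$\mathbb E|W-2|=\mathbb E(W-2)+2\,\mathbb E(2-W)^+\le2\,\mathbb E(2-W)^+\to0.$$
This is the first claim.

Next we apply the classical monotone density argument to $s(n)=p_0(n)+\dots+p_r(n)$. Fix $0<\theta<1$. By Lemma 2.2(b), $s(j)\le s(n)/\theta$ for $\theta n<j\le n$. Together with the first claim this gives
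$$\frac{n-\lfloor\theta n\rfloor}{\theta}\,s(n)\ \ge\sum_{\theta n<j\le n}s(j)=\Big(2(r+1)\big(1-\sqrt\theta\big)+o(1)\Big)\sqrt n.$$
So $\liminf\sqrt n\,s(n)\ge 2(r+1)\theta/(1+\sqrt\theta)$, and letting $\theta\to1$ yields $\liminf\sqrt n\,s(n)\ge r+1$. Each of the $r+1$ summands $\sqrt n\,p_i(n)$ is at most $1$, so each tends to $1$. Finally, by (4),
$$\mathbb E\big[(\sqrt n\,q_r^{(n)}-1)^2\big]\le2-2\sqrt n\,p_r(n)\to0. \qquad ∎$$

### 3.2. Coupling with Bernoulli trials

The following statement is equivalent to [MMS21, Proposition 3.9]. We prove it by reading the tableau backwards and using a standard coupling for dependent rare events; compare [Fre74, Ser75].

**Proposition 3.2.** *If $m,t\to\infty$ and $m/\sqrt t\to z\in(0,\infty)$, then*
$$\sum_{k\ge0}\mathbb E\,\Big|\mathbb P\big(x_m(t)=k\mid\mathcal F_t\big)-\pi_z(k)\Big|\to0.$$

*Proof.* Since $x_m(t)$ is a function of $\mathcal T_{\le t}$, by (P3) we may condition on $\lambda^{(t)}$ instead of $\mathcal F_t$. By Lemma 2.2(a) we may then replace $x_m(t)$ by $y_{t-m}(t)$. It suffices to prove that, for each fixed $k\ge1$,
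$$\mathbb P\big(y_{t-m}(t)\ge k\mid\lambda^{(t)}\big)\to\mathbb P\big(N(z)\ge k\big)\quad\text{in }L^1. \tag{5}$$
Indeed, taking differences then gives convergence of each atom. The sum over $k$ is handled by dominated convergence, because $\sum_k|\nu(k)-\pi_z(k)|=2\sum_k(\pi_z(k)-\nu(k))^+$ for every probability measure $\nu$ on $\mathbb N_0$.

Read the entries $n=t,t-1,\dots,t-m+1$ in this order, keeping track of a *target row*, initially row $k-1$. Call $n$ a *hit* if it lies in the current target row. After each hit, lower the target by one unless it is already row $0$. Let $H$ be the number of hits. Then
$$y_{t-m}(t)\ge k\iff H\ge k. \tag{6}$$
To see this, apply Lemma 2.1(b) with $t-m$ in place of $m$. If $H\ge k$, the first $k$ hits form the required chain $b_{k-1}>\dots>b_0$. Conversely, given such a chain, induction on $i\le k$ shows that the $i$-th hit exists and is at least $b_{k-i}$.

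We may generate the positions of these entries from $\lambda^{(t)}$ and from uniform variables $U_t,\dots,U_{t-m+1}$ on $[0,1]$, all mutually independent. At step $n$ the diagram $\lambda^{(n)}$ and the target row $\rho_n\le k-1$ are known, and $U_n$ is independent of them. Divide $[0,1]$ into intervals of lengths $q_r^{(n)}$, $r\in\mathbb N_0$, putting the interval of the target row first. Place $n$ at the end of the row of $\lambda^{(n)}$ whose interval contains $U_n$. Then, almost surely,
$$H=\#\big\{n:U_n<q^{(n)}_{\rho_n}\big\}.$$

Compare $H$ with $B=\#\{n:U_n<t^{-1/2}\}$. This variable is independent of $\lambda^{(t)}$. It is binomial with parameters $m$ and $t^{-1/2}$, so its law tends to $\pi_z$. Since $n/t\to1$ uniformly in our range of $n$, Lemma 3.1 gives
$$\mathbb P(H\ne B)\le\sum_{n=t-m+1}^{t}\ \sum_{r=0}^{k-1}\mathbb E\,\big|q_r^{(n)}-t^{-1/2}\big|=m\cdot o\big(t^{-1/2}\big)\to0.$$
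Therefore
$$\mathbb E\,\big|\mathbb P(H\ge k\mid\lambda^{(t)})-\mathbb P(B\ge k)\big|\le\mathbb P(H\ne B)\to0.$$
By (6), this proves (5). ∎

## 4. From one time to several times

We now prove the lazy version of the main result.

**Theorem 4.1.** *Let $z_1>\dots>z_l>0$. Suppose that the integers $m,t_1,\dots,t_l$ tend to infinity with $m/\sqrt{t_i}\to z_i$ for each $i$. Then*
$$\big(x_m(t_1),\dots,x_m(t_l)\big)\xrightarrow{\ d\ }\big(N(z_1),\dots,N(z_l)\big).$$

*Proof.* We show that for all $c_1,\dots,c_l\in(0,1]$,
$$\mathbb E\prod_{i=1}^l c_i^{\,x_m(t_i)}\longrightarrow\exp\left(\sum_{i=1}^l(c_i-1)\,c_1\cdots c_{i-1}\,z_i\right). \tag{7}$$
We use induction on $l$, simultaneously for all choices of the $z_i$ and of the sequences $m,t_i$. For $l=0$ both sides equal $1$.

Let $l\ge1$. Write $c=c_1$, $t=t_1$, $z=z_1$, and put $\tilde m=\lfloor cm\rfloor$. Eventually $\tilde m\le m\le t_1<\dots<t_l$. With $\Phi$ as in Lemma 2.1(c), the variables
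$$G(k)=\prod_{i=2}^l c_i^{\,\Phi_{t,t_i}(k)}\in[0,1]$$
are $\mathcal F_t$-measurable, and they are the same for $m$ and for $\tilde m$. We apply Proposition 3.2 for $m$, then identity (3), and then Proposition 3.2 for $\tilde m$:
$$
\begin{aligned}
\mathbb E\prod_{i=1}^l c_i^{\,x_m(t_i)}
&=\mathbb E\big[c^{\,x_m(t)}\,G(x_m(t))\big]\\
&=\sum_{k\ge0}c^k\,\pi_z(k)\,\mathbb E\,G(k)+o(1)\\
&=e^{(c-1)z}\sum_{k\ge0}\pi_{cz}(k)\,\mathbb E\,G(k)+o(1)\\
&=e^{(c-1)z}\,\mathbb E\,G(x_{\tilde m}(t))+o(1)\\
&=e^{(c-1)z}\,\mathbb E\prod_{i=2}^l c_i^{\,x_{\tilde m}(t_i)}+o(1).
\end{aligned}
$$
Since $\tilde m/\sqrt{t_i}\to cz_i$, the induction hypothesis for $cz_2>\dots>cz_l$ gives (7).

It remains to recognize the limit. Put $C_i=c_1\cdots c_i$, $C_0=1$ and $z_{l+1}=0$. By independence of the increments of $N$,
$$\mathbb E\prod_{i=1}^l c_i^{N(z_i)}=\mathbb E\prod_{i=1}^l C_i^{\,N(z_i)-N(z_{i+1})}=\exp\sum_{i=1}^l(C_i-1)(z_i-z_{i+1})=\exp\sum_{i=1}^l(C_i-C_{i-1})z_i.$$
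This is the right-hand side of (7). The continuity theorem for generating functions completes the proof. ∎

## 5. From times to rows

*Proof of Theorem 1.3.* For $t\ge m$ and $k\in\mathbb N_0$ we have
$$x_m(t)\le k\ \Longrightarrow\ Y_k^{[m]}\le\mu_0^{(t)},\qquad\qquad x_m(t)>k\ \Longrightarrow\ Y_k^{[m]}\ge\mu_k^{(t)}. \tag{8}$$
In the first case, $Y_k^{[m]}\le y_m(t)\le\mu_0^{(t)}$ by Lemma 2.1(a). In the second case $Y_k^{[m]}>y_m(t)$, and we may assume that $Y_k^{[m]}$ is finite. The entry of the route in row $Y_k^{[m]}$ then exceeds $t$. So does the entry of the box $(k,Y_k^{[m]})$, which lies weakly to its right. This box is therefore outside $\lambda^{(t)}$, which proves (8).

Put $t(z)=\lfloor m^2/z^2\rfloor$. By Lemma 3.1 and (P1), for each fixed $k$ and $z>0$ the ratio $\mu_k^{(t(z))}/m$ tends to $2/z$ in probability. Fix $z_0,\dots,z_l>0$ and $0<\varepsilon<1$, and write $z_k^\pm=(1\pm\varepsilon)z_k$. With probability tending to $1$,
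$$\mu_0^{(t(z_k^+))}<\frac{2m}{z_k}<\mu_k^{(t(z_k^-))}\qquad\text{for all }k\le l.$$
On this event, (8) gives for all $k\le l$
$$x_m\big(t(z_k^-)\big)>k\quad\Longrightarrow\quad\frac{2m}{Y_k^{[m]}}\le z_k\quad\Longrightarrow\quad x_m\big(t(z_k^+)\big)>k.$$

Apply Theorem 4.1 to the distinct values among the $z_k^-$, arranged in decreasing order, and likewise to those among the $z_k^+$. Since $N(z)>k$ is equivalent to $\zeta_k\le z$, every limit point of
$$\mathbb P\big(2m/Y_k^{[m]}\le z_k\text{ for all }k\le l\big)$$
lies between $\mathbb P(\zeta_k\le z_k^-\text{ for all }k\le l)$ and $\mathbb P(\zeta_k\le z_k^+\text{ for all }k\le l)$. The laws of the $\zeta_k$ have no atoms, so both bounds tend to $\mathbb P(\zeta_k\le z_k\text{ for all }k\le l)$ as $\varepsilon\to0$. Thus the joint distribution functions converge. ∎

**Remark 5.1.** We did not assume that the route reaches column $0$; this follows from the theorem. By (2), each $a_y$ weakly increases with $m$, and hence so does $Y_0^{[m]}$. The probability $\mathbb P(Y_0^{[m]}=\infty)$ is therefore weakly increasing in $m$. It tends to $0$ by Theorem 1.3, so it vanishes for every $m$.
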